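\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}

\title{Effective Polynomial Growth of Koszul Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Yang proved that $\dim K_{p,q}(B,dA+P)$ is eventually a polynomial in $d$ when $B$ is a vector bundle on a smooth projective variety $X$ in characteristic zero. We extend this to coherent sheaves on projective schemes in any characteristic, and give an explicit bound for where the polynomial behavior begins. The bound is doubly exponential in $(p+q)\dim X$, and we show that this order of growth is optimal in every dimension. Even the ordinary Betti numbers of a smooth curve can differ from their eventual formulas in a degree that is doubly exponential in a power of the genus.
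\end{abstract}

\section{Introduction}

Green's Koszul cohomology groups $K_{p,q}(B,L)$ record the syzygies of a sheaf $B$ in the embedding defined by a line bundle $L$ \cite{Green}. Ein and Lazarsfeld \cite{EL} studied them for $L_d=dA+P$, with $A$ ample and $d$ large. In response to one of their questions, Yang \cite{Yang} proved that $\kappa_{p,q}(B,L_d)=\dim K_{p,q}(B,L_d)$ is a polynomial in $d$ for $d\gg0$, provided that the variety is smooth, the characteristic is zero and $B$ is locally free. His theorem does not say how large $d$ must be. As Lee, Li and Park point out \cite{LLP}, the question of an effective range was left open even for curves.

We remove Yang's three hypotheses, give an effective range, and show that its order of growth cannot be improved. Fix $p,q\geq0$ with $m=p+q\geq1$, and let $n$ be the dimension. Call a pair of integers $(d_0,h)$, with $h\geq 1$, \emph{admissible} if
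\begin{itemize}
\item $L_d$ and $B+jL_d$ have no higher cohomology for $d\geq d_0-nm$ and $1\leq j\leq q+1$;
\item $h^0(L_{d_0})\leq h$, and $h^0(B+jL_{d_0})\leq h$ for $0\leq j\leq q+1$.
\end{itemize}

\begin{theorem}\label{main}
Let $B$ be a coherent sheaf on a projective scheme $X$ of dimension $n$ over an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(a)] There are a line bundle $L_*$ and a polynomial $Q_{p,q}$ of degree at most $nm$ on the group of numerical classes $N^1(X)$ such that $\kappa_{p,q}(B,L)=Q_{p,q}(L)$ whenever $L-L_*$ is nef.
\item[(b)] Let $A$ be ample and globally generated, let $P$ be any line bundle, and let $(d_0,h)$ be admissible. Then
$$\kappa_{p,q}(B,L_d)=Q_{p,q}(L_d)\qquad\text{for all } d\geq d_0+(2h^{p+1})^{2^{nm}}.$$
\end{enumerate}
\end{theorem}

If $A$ is only ample, one applies (b) to a globally generated multiple of $A$, one residue class of $d$ at a time. The polynomial is zero for $q\geq2$, so the cases of interest are $q=0$ and $q=1$. In both, the exponent of $h$ has to be exponential in $nm$, already in Yang's setting.

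\begin{theorem}\label{sharp}
There is an absolute constant $\epsilon>0$ with the following property. Let $n\geq1$, $q\in\{0,1\}$ and $m=p+q\geq2$, with $nm\geq1/\epsilon$. For arbitrarily large $h$, there exist a smooth connected complex projective variety of dimension $n$, a line bundle $B$, a very ample line bundle $A$, and an admissible pair $(d_0,h)$ for $L_d=dA$, such that
$$\kappa_{p,q}(B,L_d)\neq Q_{p,q}(L_d)\qquad\text{for some } d\geq d_0+h^{2^{\epsilon nm}}.$$
\end{theorem}

The classical case is the Betti table of a smooth curve $C$ of genus $g$, embedded by a line bundle $L$ of large degree. By duality, it is determined by the numbers $\kappa_{p,0}(K_C,L)$ with $1\leq p\leq g-1$. Let $d(C)\geq2g+1$ be the least integer such that all of these agree with their polynomials whenever $\deg L\geq d(C)$.

\begin{theorem}\label{curves}
Every smooth complex projective curve of genus $g\geq2$ satisfies
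$$d(C)\leq2^{2^{g+O(\log g)}}.$$
There are an absolute constant $\epsilon>0$ and curves of arbitrarily large genus with
$$d(C)\geq2^{2^{\epsilon g^{1/12}}}.$$
\end{theorem}

The lower bound contrasts with the effective results known for curves, which are polynomial, and now linear, in $g$. Ein and Lazarsfeld \cite{gonality} proved the gonality conjecture, and also proved polynomiality on curves and computed the degree of $Q_{p,1}$. By work of Rathmann \cite{Rathmann} and Niu and Park \cite{NP}, the positions of the zeros in the Betti table are known once $\deg L\geq3g-2$. Lee, Li and Park \cite{LLP} found formulas for all the entries when $C$ is general and $\deg L\geq4g-3$. Theorem \ref{curves} shows that no polynomial, or even exponential, bound can serve for the entries of all curves. We do not determine the best $\epsilon$ in Theorem \ref{sharp}, nor the correct power of $g$ in Theorem \ref{curves}.

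In higher dimensions, the work closest to ours concerns vanishing. Park \cite{Park} proved the asymptotic vanishing conjecture of \cite{EL}, which is much stronger than the statement that $Q_{p,q}=0$ for $q\geq2$. Ein, Lazarsfeld and Yang \cite{ELY} and Agostini \cite{Agostini} related the vanishing of $Q_{p,1}$ to the positivity of $B$.

Our proof of Theorem \ref{main}(a) is a characteristic-free form of the symmetric product method of \cite{Yang} and \cite{gonality}, which goes back to Voisin \cite{Voisin}. For (b), we assemble the Koszul complexes of all the $L_d$ into one complex over a polynomial ring in $nm+1$ variables. The lower bounds start from the equations of Mayr and Meyer \cite{MM}. We realize these as conditions for points of a variety to be linearly dependent, using abelian covers in the spirit of Vakil \cite{Vakil}. The result is a one-parameter family in which $Q_{p,q}$ jumps at doubly exponentially many parameters. For moderate $d$, the Koszul differentials cannot drop rank so often.

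Section 2 fixes notation, and Sections 3 and 4 prove Theorem \ref{main}. Section 5 contains the argument about families. Sections 6 and 7 construct the families needed for Theorems \ref{sharp} and \ref{curves}.

\section{Koszul Cohomology}

Let $X$ be a projective scheme over an algebraically closed field $\Bbbk$. Twists by line bundles are written additively. For fixed $m\geq1$, the Koszul complex has terms
$$C^j(B,L)=H^0(B+jL)\otimes\wedge^{m-j}H^0(L),\qquad0\leq j\leq m,$$
and differential
$$b\otimes v_1\wedge\cdots\wedge v_s\mapsto\sum_i(-1)^{i-1}v_ib\otimes v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_s.$$
Its $q$th cohomology is $K_{m-q,q}(B,L)$. Thus, as in \cite{Yang}, we work with the module $\bigoplus_{j\geq0}H^0(B+jL)$.

Suppose that $C$ is a smooth complex curve of genus $g\geq 2$ and that $\deg L=d\geq2g+1$. Apart from $\kappa_{0,0}=1$, the numbers $\kappa_{p,q}(\OO_C,L)$ vanish unless $q=1,2$, and the differences $\kappa_{p+1,1}-\kappa_{p,2}$ depend only on $p$, $d$ and $g$. Green's duality theorem gives
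$$\kappa_{d-g-1-p,2}(\OO_C,L)=\kappa_{p,0}(K_C,L),$$
which is $g$ for $p=0$ and zero for $p\geq g$. See \cite{Green} or \cite[Section 2]{LLP}. This explains the definition of $d(C)$.

We will use two general theorems about a coherent sheaf $\mathcal F$ on a projective scheme. By Fujita's vanishing theorem \cite{Fujita}, if $H$ is ample, then there is an $s$ such that $\mathcal F\otimes H^{\otimes s}\otimes M$ has no higher cohomology for any nef line bundle $M$. By the theorem of Snapper and Kleiman \cite{Kleiman}, $\chi(\mathcal F\otimes M)$ is a polynomial of degree at most $\dim\operatorname{Supp}\mathcal F$ in the numerical class of $M$.

\section{A Complex of Sheaves on the Symmetric Product}

Let $\pi\colon X^m\to Y=X^m/S_m$ be the quotient map. Given a line bundle $L$, every finite subset of $X$ has an affine neighborhood $U$ on which $L$ is trivial, so the corresponding open sets $U^m/S_m$ cover $Y$. If $g$ runs over the transition functions of $L$, then the symmetric units $g^{\otimes m}$ define a line bundle $\Nm(L)$ on $Y$ with $\pi^*\Nm(L)=L^{\boxtimes m}$. The map $\Nm$ is a homomorphism. As $\pi$ is finite and surjective, $\Nm$ preserves ampleness, nefness and numerical triviality.

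For $1\leq j\leq m$, let $\sigma_j\colon X\times X^{m-j}\to Y$ be the finite map $(x,x_1,\ldots,x_{m-j})\mapsto jx+\sum x_i$. Put
$$\mathcal T^0=H^0(B)\otimes\pi_*\OO_{X^m},\qquad\mathcal T^j=\sigma_{j*}\pr_1^*B.$$
The projection and K\"unneth formulas give
\begin{equation}\label{kunneth}
H^0(Y,\mathcal T^j\otimes\Nm(L))=H^0(B+jL)\otimes H^0(L)^{\otimes(m-j)}.
\end{equation}
The group $S_{m-j}$ acts on $\mathcal T^j$. Let $\mathcal C^j$ be the image of $\operatorname{alt}=\sum_{w\in S_{m-j}}\operatorname{sgn}(w)w$. We use the image, and not the anti-invariants, because the image of $\operatorname{alt}$ on $V^{\otimes s}$ is $\wedge^sV$ in every characteristic.

Multiplying the first two tensor factors defines an $\OO_Y$-linear map $\mathcal T^j\to\mathcal T^{j+1}$, which acts on the image of $\operatorname{alt}$ by the formula for the Koszul differential. So $\mathcal C^\bullet$ is a complex of coherent sheaves that does not depend on $L$. Write $\mathcal H^q$ for its cohomology sheaves.

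\begin{theorem}\label{interpretation}
We have $\mathcal H^q=0$ for $q\geq2$. There is a line bundle $L_*$ such that, whenever $L-L_*$ is nef, $\mathcal H^q\otimes\Nm(L)$ has no higher cohomology and
$$K_{m-q,q}(B,L)\cong H^0(Y,\mathcal H^q\otimes\Nm(L)).$$
\end{theorem}

\begin{proof}
For $U$ affine and $j\geq1$, the sections of $\mathcal C^j$ over $U^m/S_m$ are $B(U)\otimes_\Bbbk\wedge_\Bbbk^{m-j}\OO(U)$. Wedging with $1\in\OO(U)$ is a contracting homotopy in degrees $j\geq2$. This proves the first claim.

Apply Fujita vanishing to the kernels and images of the maps $\operatorname{alt}$, to the kernels and images of the differentials of $\mathcal C^\bullet$, and to the $\mathcal H^q$. If $L_*$ is a large multiple of an ample bundle and $L-L_*$ is nef, none of these sheaves has higher cohomology after twisting by $\Nm(L)$. By (\ref{kunneth}), it follows that $H^0(\mathcal C^\bullet\otimes\Nm(L))=C^\bullet(B,L)$, and that the cohomology of this complex is $H^0(\mathcal H^\bullet\otimes\Nm(L))$.
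\end{proof}

Theorem \ref{main}(a) follows, with $Q_{p,q}(L)=\chi(Y,\mathcal H^q\otimes\Nm(L))$.

\section{Effective Polynomial Growth of $K_{p,q}(B,L_d)$}

We need a regularity bound of the kind proved by Caviglia and Sbarra \cite{CS} for ideals and by Chardin, Fall and Nagel \cite{CFN} for modules. We include a short version of their argument.

\begin{lemma}\label{regularity}
Let $M$ be a graded module over $\Bbbk[y_0,\ldots,y_N]$, generated by $\mu\geq1$ elements of degree $0$, with relations generated in degrees at most $1$. Then $\reg M<(2\mu)^{2^N}$. In particular, $\dim M_d$ is a polynomial in $d$ for $d\geq(2\mu)^{2^N}$.
\end{lemma}

\begin{proof}
Put $\lambda_s=\frac12(2\mu)^{2^s}$, $\rho_0=1$ and $\rho_s=2\lambda_{s-1}$, so that $\rho_s\leq\lambda_s$. We show that, for such a module in $s$ variables, $\reg M<\rho_s$ and $H=H^0_\mm(M)$ has length at most $\lambda_s$. This is clear for $s=0$.

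For $s\geq 1$, let $y$ be a general linear form and let $K=(0:_My)\subseteq H$. Since $y$ is a nonzerodivisor on $M/H$, the module $H/yH$ embeds in $H^0_\mm(M/yM)$. By induction,
$$\operatorname{length}K=\operatorname{length}H/yH\leq\lambda_{s-1}.$$
Write $M=F/I$, with $F$ free on generators of degree $0$. There is an exact sequence
$$0\to K(-1)\to I/yI\to F/yF\to M/yM\to0.$$
The module $I/yI$ is generated in degrees at most $1$. Over the polynomial ring modulo $y$, its image in $F/yF$ has relations in degrees at most $\reg(M/yM)+2\leq\rho_{s-1}+1$. Hence $K$ is generated in degrees at most $\rho_{s-1}$, and the bound on its length gives $K_d=0$ for $d\geq\rho_{s-1}+\lambda_{s-1}$.

Now $\reg M=\max(\reg K,\reg M/yM)<\rho_s$ by \cite[Proposition 20.20]{Eisenbud}. In particular $y^{\rho_s}H=0$, so $H$ has length at most $\rho_s\lambda_{s-1}=\lambda_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
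Replacing $P$ by $L_{d_0}$, we may assume that $d_0=0$. Put $N=nm$ and choose general sections $a_0,\ldots,a_N$ of $A$, so that at most $n$ of them vanish at any point. Given at most $m$ points of $X$, some $a_i$ is then nonzero at all of them.

For $0\leq j\leq\min(m,q+1)$, set
$$T^j=\bigoplus_{d\geq0}H^0(B+jL_d)\otimes H^0(L_d)^{\otimes(m-j)},\qquad C^j=\bigoplus_{d\geq0}C^j(B,L_d).$$
Let $R=\Bbbk[y_0,\ldots,y_N]$ act on $T^j$ by
$$y_i(b\otimes v_1\otimes\cdots\otimes v_{m-j})=a_i^jb\otimes a_iv_1\otimes\cdots\otimes a_iv_{m-j}.$$
The action descends to the quotient $C^j$, and the Koszul differentials are $R$-linear.

For $j\geq1$, the sections $a_i^j\otimes a_i\otimes\cdots\otimes a_i$ have no common zero on $X\times X^{m-j}$, so they define a finite map to $\PP^N$. Let $\mathcal G$ be the direct image of $(B+jP)\boxtimes P^{\boxtimes(m-j)}$. Then $T^j=\bigoplus_{d\geq0}H^0(\mathcal G(d))$. By admissibility and the K\"unneth formula, $\mathcal G(d)$ has no higher cohomology for $d\geq-N$. So $\mathcal G$ is $0$-regular, and $T^j$ is generated in degree $0$ with linear relations. The same argument on $X^m$ applies to $T^0$.

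We claim that the kernel of $T^j\to C^j$ is generated in degree $0$. Let $T'$ be the sum of the images of the $R$-linear maps $1+w$, where $w\in S_{m-j}$ is a transposition. It is generated in degree $0$, and it is the whole kernel unless the characteristic is $2$. In characteristic $2$, the kernel of $T^j/T'\to C^j$ is spanned by the elements $b\otimes v^2v_3\cdots v_{m-j}$, where the product is taken in the symmetric power. The map $v\mapsto v^2$ is Frobenius-linear. So this kernel is a quotient of the module obtained from $T^j$ by replacing two of the factors $(X,L_d,a_i)$ with a single copy of their base change under the Frobenius automorphism of $\Bbbk$. That module is generated in degree $0$ by the preceding paragraph, which proves the claim.

Let $E^j$ be the cokernel of $C^{j-1}\to C^j$, with $C^{-1}=C^{m+1}=0$. We have shown that $E^q$, $E^{q+1}$ and $C^{q+1}$ are generated in degree $0$ with relations in degrees at most $1$. Each has at most $h^{p+1}$ generators. Since
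$$\kappa_{p,q}(B,L_d)=\dim E^q_d+\dim E^{q+1}_d-\dim C^{q+1}_d,$$
Lemma \ref{regularity} shows that $\kappa_{p,q}(B,L_d)$ is a polynomial in the stated range. By (a), this polynomial is $Q_{p,q}(L_d)$.
\end{proof}

This gives the upper bound in Theorem \ref{curves}. Write $L=dK_C+P$ with $2g-1\leq\deg P\leq4g-4$. For $B=A=K_C$, $q=0$ and $1\leq p\leq g-1$, the pair $(g,4g^2)$ is admissible. So it suffices that $d\geq g+(2(4g^2)^g)^{2^{g-1}}$.

\section{Koszul Cohomology in Families}

From now on the ground field is $\CC$. We pass freely between algebraic, analytic and formal germs. By faithful flatness, this does not affect whether a function is a zero divisor.

Let $W$ be a finite-dimensional space of sections of a line bundle $B$ on a smooth variety $X$. Define $\Rel_m(W)$ to be the scheme of distinct points $x_1,\ldots,x_m\in X$ with nonzero weights $\alpha_i\in(B|_{x_i})^*$, cut out by the equations
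$$\sum_i\alpha_iw(x_i)=0\qquad(w\in W).$$
It is open in $\operatorname{Spec}\operatorname{Sym}\mathcal Q$, where
\begin{equation}\label{cokernel}
\mathcal Q=\operatorname{coker}\Big(W\otimes\OO_{X^m}\to\bigoplus_i\pr_i^*B\Big).
\end{equation}
Call a point of $\Rel_m(W)$ \emph{simple} if the linear relation among its $x_i$ is unique up to a scalar. In that case $\mathcal Q\cong\OO/I$ near $(x_i)$, and $\Rel_m(W)$ is locally $V(I)\times\Gm$. These definitions also make sense for a smooth family, with $W$ replaced by a vector bundle on the base.

\begin{lemma}\label{tangent}
Let $M\subseteq\Rel_m(W)$ be a smooth germ at $(x_i,\alpha_i)$. If $\dim M$ is the codimension of the image of $W$ in $\bigoplus_iB/\mm_{x_i}^2B$, then $M=\Rel_m(W)$ as germs.
\end{lemma}

\begin{proof}
A first-order variation of the points and weights gives the functional
$$w\mapsto\sum_i\big(\dot\alpha_iw(x_i)+\alpha_i\,\partial_{\dot x_i}w\big).$$
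As the $\alpha_i$ are nonzero, this identifies such variations with the dual of $\bigoplus_iB/\mm_{x_i}^2B$. The tangent space of $\Rel_m(W)$ is the annihilator of $W$, so it has dimension $\dim M$.
\end{proof}

Let $T^\circ$ be a dense open subset of a smooth connected projective curve $T$. Let $f\colon\mathcal X\to T^\circ$ be smooth and projective with connected fibers of dimension $n$, and let $\mathcal A,\mathcal B$ be line bundles on $\mathcal X$, with $\mathcal A$ relatively ample. We say that this family has \emph{size at most $\mu$} if:
\begin{itemize}
\item the sheaves $\mathcal V_d=f_*(d\mathcal A)$ for $d\geq1$, and $\mathcal U_d=f_*(\mathcal B+d\mathcal A)$ for $d\geq0$, commute with base change;
\item they extend to vector bundles on $T$, in such a way that the products $\mathcal V_d\otimes\mathcal U_{d'}\to\mathcal U_{d+d'}$ extend;
\item the ranks of these extensions, and the absolute values of their Harder--Narasimhan slopes, are at most $\mu(d+1)^{n+1}$.
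\end{itemize}
Call $z\in T^\circ$ \emph{bad} if a local parameter at $z$ is a zero divisor on the relative scheme $\Rel_m(\mathcal U_0)$ at some simple point over $z$.

\begin{theorem}\label{jump}
There is an absolute constant $\theta_1$ with the following property. Suppose that a family of size at most $\mu$, where $\mu\geq nm\geq2$, has more than $(\mu d_1)^{\theta_1nm}$ bad points, for some integer $d_1\geq1$. Let $q\in\{0,1\}$ and $p=m-q$. Then on some fiber, $\kappa_{p,q}(B,dA)\neq Q_{p,q}(dA)$ for some $d\geq d_1$.
\end{theorem}

\begin{proof}
For each $d\geq 1$, the Koszul complexes of the fibers form a complex of vector bundles on $T$ with terms $\mathcal U_{jd}\otimes\wedge^{m-j}\mathcal V_d$. Choose $z_1\in T^\circ$ at which all the differentials, for all $d$, have their generic rank.

We first show that the polynomial $Q_{p,q}(dA)$ at a bad point $z$ differs from the one at $z_1$. Form the sheaf $\mathcal Q$ of (\ref{cokernel}) on the $m$th fiber power of $\mathcal X$. Twist its presentation by $(d\mathcal A)^{\boxtimes m}$, push forward to $T^\circ$, and take the part on which $S_m$ acts by the sign. This gives the first Koszul differential. So for $d\gg0$, by Serre vanishing, the cokernel of that differential is the sign part of the direct image of $\mathcal Q\otimes(d\mathcal A)^{\boxtimes m}$.

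The subsheaf of $\mathcal Q$ killed by $\mm_z$ is equivariant, and it is nonzero at a point with trivial stabilizer. For $d\gg0$, its twisted sections surject onto the sum of its fibers along the orbit of that point. This sum is a nonzero multiple of the regular representation, so it contains the sign. Thus the cokernel has torsion at $z$, and $\kappa_{m,0}$ is larger at $z$ than at $z_1$ for all $d\gg0$. The same then holds for $\kappa_{m-1,1}$. Indeed, by Theorem \ref{interpretation}, the difference $\kappa_{m,0}-\kappa_{m-1,1}$ is eventually the Euler characteristic of the Koszul complex, which is the same at both points.

Now suppose that the conclusion fails. Two distinct polynomials of degree at most $nm$ cannot agree at $nm+1$ integers. So at every bad point, one of the first two differentials drops rank for some $d$ with $d_1\leq d\leq d_1+nm$.

Put $\lambda=\mu(2d_1+2nm+1)^{n+1}$. In characteristic zero, tensor products of semistable bundles are semistable \cite[Section 6.4]{PAG}. So for these $d$, the first three terms of the complex have ranks at most $\lambda^{m+1}$ and slopes of absolute value at most $(m+1)\lambda$. A map of vector bundles whose image $\mathcal I$ has saturation $\overline{\mathcal I}$ drops rank at no more than $\deg\overline{\mathcal I}-\deg\mathcal I$ points. For our differentials this is at most $2(m+1)\lambda^{m+2}$. Hence there are at most $4(nm+1)(m+1)\lambda^{m+2}$ bad points, and this is at most $(\mu d_1)^{\theta_1nm}$ for a suitable $\theta_1$.
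\end{proof}

Our bad points come from the construction of Mayr and Meyer \cite{MM}, in the form given by Bayer and Stillman \cite{BS}. We add one relation to it, so we include the verification.

\begin{lemma}\label{MM}
There is an absolute constant $\theta_2$ with the following property. Let $D\geq2$, $\ell\geq1$ and $e=D^{2^\ell}$. There is a closed subscheme $Z\subseteq\Aff^N$, with $\ell\leq N\leq\theta_2\ell$, defined by equations of the form
$$w_1(x_1)+\cdots+w_N(x_N)=0,\qquad\deg w_j\leq D,$$
such that $x_N-\zeta$ is a zero divisor on $Z$ for every $e$th root of unity $\zeta$.
\end{lemma}

\begin{proof}
We define a commutative monoid with ten generators $S,F,C_i,B_i$ ($1\leq i\leq4$) at each level $0,\ldots,\ell$. The relations of level $0$ are $SC_i=FC_iB_i^D$. At each higher level, with lower case letters for the previous level, they are
\begin{gather*}
S=sc_1,\qquad fc_1=sc_2,\qquad fc_2C_ib_2=fc_2C_iB_ib_3,\qquad fc_2b_1=fc_3b_4,\\
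sc_3=sc_2,\qquad sc_3=fc_4,\qquad sc_4=F.
\end{gather*}
Let $\beta$ be a monomial in the $B_j$ of level $\ell$. We claim that $SC_i\beta$ and $FC_iB_i^e\beta$ are equivalent, and that they are the only words in their class containing the $S$ or $F$ of level $\ell$. We also claim that $FC_i\beta$ is the only such word in its class if $B_i^e\nmid\beta$.

This is clear at level $0$. Assume it at level $\ell-1$, with exponent $e'=\sqrt e$. Every word in a derivation from $SC_i\beta$ or $FC_i\beta$ contains exactly one letter $S$ or $F$, of some level. Relations of level $\ell$ apply only when this letter is $S,F,s$ or $f$. By induction, what happens between two uses of them is at most an exchange of $sc_j$ and $fc_jb_j^{e'}$. Identifying these two words, we need only consider words
$$xC_iB_i^\lambda\beta_0\,b_1^{\nu_1}b_2^{\nu_2}b_3^{\nu_3}b_4^{\nu_4},\qquad x\in\{S,fc_1,fc_2,fc_3,fc_4,F\},$$
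where $\beta_0$ is the part of $\beta$ not involving $B_i$. For a fixed integer $\lambda_0$, each relation, read in either direction, preserves the following conditions.
$$\begin{array}{c|c|c}
x&\nu&\lambda-\lambda_0\\\hline
S&\nu=0&0\\
fc_1,\ fc_4&\nu_1+\nu_4=e',\ \ \nu_2=\nu_3=0&e'\nu_4\\
fc_2&\nu_1+\nu_4=\nu_2+\nu_3=e'&e'\nu_4+\nu_3\\
fc_3&\nu_1+\nu_4=\nu_2+\nu_3=e'&e'\nu_4-\nu_2\\
F&\nu=0&e
\end{array}$$
This gives the uniqueness claims. To pass from $S$ to $F$, use the first two relations. Then perform $e'$ rounds, each consisting of the third relation $e'$ times and the fourth once, with the fifth used between rounds. Finish with the last two relations.

Now add the relation $S=F$ at level $\ell$, let $Z$ be the spectrum of the resulting monoid algebra, and put $t=B_1$. By the claims, $SC_1t^j$ and $SC_1t^{j'}$ are equal exactly when $j\equiv j'\pmod e$. Hence $SC_1(t^e-1)/(t-\zeta)$ is nonzero and is killed by $t-\zeta$.

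Finally, introduce variables for the powers $B_i^D$ of level $0$, and build the monomials in the relations by multiplying two variables at a time. A product $u=xy$ is expressed by $v=x+y$ and $2u=v^2-x^2-y^2$. This presents $Z$ in the required form with $O(\ell)$ variables, and we take $t$ to be the last.
\end{proof}

We continue to write $t=x_N$. For each $\zeta$, fix a point $P_\zeta\in Z$ in whose local ring $t-\zeta$ is a zero divisor.

\section{Optimality in Every Dimension}

Fix positive integers $n,r,s,b$, a map $\tau\colon\{1,\ldots,s\}\to\{1,\ldots,r\}$, and a vector space $W_0$ of $r$-tuples $(w_1,\ldots,w_r)$ of polynomials of degree at most $b$ on $\Aff^n$. Let $\Sigma\subseteq(\Aff^n\times\Gm)^s$ be defined by
$$\sum_{i=1}^s\alpha_iw_{\tau(i)}(x_i)=0\qquad(w\in W_0),$$
and mark finitely many points of $\Sigma$. We will reproduce the germs of $\Sigma$ at these points, using a linear system defined only by assigned base points.

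Put $c=r\binom{b+n}{n}$ and $a=b+c+2s$. Write $W_0$ as the common kernel of linear functionals $\lambda_1,\ldots,\lambda_c$. On $\PP^n\times\PP^1$, with affine coordinates $(x,u)$, put $H=\OO(a,a)$. Choose a general set $\Gamma_0$ of $\binom{a+b+n}{n}+1$ points in $\Aff^n$. The values on $\Gamma_0$ of the polynomials of degree at most $a+b$ satisfy exactly one relation $\sum_\gamma\rho(\gamma)w(\gamma)=0$, and every $\rho(\gamma)$ is nonzero. The set $\Gamma_0$ imposes independent conditions in degree $a+b+1$, so its ideal is generated in degrees at most $a+b+2\leq2a$. Therefore $\Gamma=\Gamma_0\times\{1,\ldots,c\}$ imposes independent conditions on $2H$, and $\mathcal I_\Gamma(2H)$ is globally generated.

Polynomials of degree at most $b$ are determined by their values on $\Gamma_0$. So there are numbers $y_j(\gamma,l)$ with
\begin{equation}\label{values}
\lambda_l(w_1,\ldots,w_r)=\sum_{\gamma\in\Gamma_0}\rho(\gamma)\sum_{j=1}^ry_j(\gamma,l)w_j(\gamma).
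\end{equation}
Adding a constant to all of them does not affect (\ref{values}), so we may take them to be nonzero.

Let $X_0$ be a general member of $|3H|$ containing $\Gamma$. Let $f_1,\ldots,f_r$ be general sections of $2H$ with $f_j(\gamma,l)=y_j(\gamma,l)^2$. By Bertini's theorem, $X_0$ is smooth and connected, and the $f_j$ cut out smooth divisors on it with normal crossings. The equations $y_j^2=f_j$ thus define a smooth connected $(\mathbb Z/2)^r$-cover $X_1\to X_0$, on which $H$ is very ample. Write $\iota_j$ for the involution that changes the sign of $y_j$. The numbers $y_j(\gamma,l)$ specify a lift $\Gamma'\subset X_1$ of $\Gamma$. Set
$$W=H^0(X_1,\mathcal I_{\Gamma'}(a+b,a)).$$

\begin{lemma}\label{realize}
The germ of $\Sigma$ at each marked point is isomorphic to a germ of $\Rel_{2s}(W)$. Under this isomorphism, $x_i$ corresponds to a pair of points $x_i^+$ and $x_i^-=\iota_{\tau(i)}x_i^+$ over $x_i$. They lie outside $\Gamma'$, and $X_1\to\PP^n$ is \'etale at them.
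\end{lemma}

\begin{proof}
Anti-ample line bundles on $\PP^n\times\PP^1$ have no $H^0$ or $H^1$, and those on $X_0$ have no $H^0$. Hence the sections of $\OO(a+b,a)$ on $X_1$ are exactly the expressions
$$w=w_0(x,u)+\sum_{j=1}^ry_jw_j(x),$$
where $w_0$ has bidegree at most $(a+b,a)$ and $\deg w_j\leq b$ for $j\geq 1$. The values of $w_0$ on $\Gamma$ are subject only to the $c$ relations $\sum_\gamma\rho(\gamma)w_0(\gamma,l)=0$. By (\ref{values}), the tuples $(w_1,\ldots,w_r)$ that occur for $w\in W$ are therefore exactly those in $W_0$. Also, $W$ contains the space $U$ of those $w_0$ that are divisible by $\prod_l(u-l)$.

Take a marked point $(x_i,\alpha_i)$. As our choices were general, $X_0$ meets each line $\{x_i\}\times\PP^1$ transversally in $3a$ points, at which $u\notin\{1,\ldots,c,\infty\}$ and no $f_j$ vanishes. Lift the $x_i$ to distinct points $\bar x_i\in X_0$, and these to points $x_i^+\in X_1$. Give $x_i^\pm$ the weight $\pm\alpha_i/(2y_{\tau(i)}(x_i^+))$. Letting $(x_i,\alpha_i)$ move freely in $(\Aff^n\times\Gm)^s$, we obtain a smooth germ $M$ of weighted configurations, of dimension $s(n+1)$. On $M$, the weighted sum of the values of $w$ is
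$$\sum_i\alpha_iw_{\tau(i)}(x_i).$$
In particular $M\subseteq\Rel_{2s}(U)$. Since $a-c\geq2s$, the space $U$ surjects onto the first-order jets at $\bar x_1,\ldots,\bar x_s$. Its image in the first-order jets at the $x_i^\pm$ therefore has codimension $s(n+1)$. By Lemma \ref{tangent}, $\Rel_{2s}(U)=M$. The remaining equations of $\Rel_{2s}(W)$ cut out $\Sigma$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $D\geq2$, and take the scheme $Z$ of Lemma \ref{MM} with $\ell=\lfloor nm/(3\theta_2)\rfloor$. Put $r=s=\lfloor m/2\rfloor+1$ and $b=D$, and let $\tau$ be the identity. As $N\leq n(s-1)$, we can distribute the first $N-1$ variables of $Z$ among the coordinates of the first $s-1$ points of $\Aff^n$. Let $t$ be the first coordinate of the last point. Choose $W_0$ so as to impose $\alpha_1=\cdots=\alpha_s$, the equations of $Z$, and the vanishing of all unused coordinates. Then $\Sigma=Z\times\Gm$. Mark the points $(P_\zeta,1)$ and apply Lemma \ref{realize}. The resulting points of $\Rel_{2s}(W)$ are simple, because near them the configuration determines the weights up to a scalar.

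Let $T\subseteq X_1$ be the inverse image of the closure of the first coordinate axis in $\PP^n$. It is a smooth connected curve, again by Bertini's theorem, and $H\cdot T=2^r\cdot6a^2$. For $z\in T$, put $G_z=\{z\}$ if $m$ is odd and $G_z=\{z,\iota_sz\}$ if $m$ is even. Let $T^\circ$ be the open set on which $\Gamma'\cup G_z$ consists of $\nu=|\Gamma|+2s-m$ distinct points and $G_z$ imposes independent conditions on $W$. Let $X_z$ be the blowup of $X_1$ at these $\nu$ points, with exceptional divisor $E$. (If $n=1$, then $X_z=X_1$ and $E$ is the sum of the points.) Set
$$B_z=\OO(a+b,a)-E,\qquad A_z=2\nu H-E.$$
The bundle $A'=\nu H-E$ is globally generated, and $A'+H$ and $A_z$ are very ample.

This family has at least $e=D^{2^\ell}$ bad points. Indeed, let $z_\zeta$ be the point $x_s^+$ attached to $P_\zeta$. It lies in $T^\circ$, since a proper subset of the configuration at a simple point carries no relation. The $z_\zeta$ are distinct, and $t-\zeta$ is a local parameter on $T$ at $z_\zeta$. Over any base, a relation for $H^0(B_z)$ among $m$ points away from $E$ extends uniquely to a relation for $W$ among those points and $G_z$. On our germ of $\Rel_{2s}(W)$, the point $x_s^+$ lies on $T$ and $x_s^-=\iota_sx_s^+$, both scheme-theoretically. So the relative scheme $\Rel_m$ has a simple point over $z_\zeta$ whose germ is that of $Z\times\Gm$ at $(P_\zeta,1)$, compatibly with $t$. Hence $z_\zeta$ is bad.

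Next we bound the size. Call a number \emph{small} if its absolute value is at most $D^{(nm)^{O(1)}}$, with an absolute implied constant. The numbers $a$, $\nu$, $H^n$ and $H\cdot T$ are small. So is $K_{X_1}\cdot T$, since $K_{X_1}=(r+3)H-\OO(n+1,2)$. On all of $T$, define $\mathcal U_0$ as the kernel of evaluation of $W$ at $G_z$. For $d\geq1$, define $\mathcal V_d$ and $\mathcal U_d$ as the kernels of the maps from
$$H^0(X_1,2\nu dH)\otimes\OO_T\qquad\text{and}\qquad H^0(X_1,\OO(a+b,a)+2\nu dH)\otimes\OO_T$$
to the sums of the bundles of $(d-1)$-jets and $d$-jets, respectively, at the $\nu$ points. All these maps are surjective over $T^\circ$; for $d\geq 1$ this holds because $H$ is very ample and $\nu(d+1)\leq2\nu d$. So the kernels have the required fibers, and they are compatible with multiplication.

Each kernel is a subbundle of a trivial bundle, so its slopes lie between $0$ and minus the degree of the target. The bundle of $j$-jets of a line bundle $M$ has first Chern class $\binom{n+j}{n}M+\binom{n+j}{n+1}K_{X_1}$. The ranks are bounded using $h^0(jH)\leq j^nH^n+n$. It follows that the family has size at most $\mu$ for some small $\mu\geq nm$.

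On $X_z$ we have
$$dA_z-K_{X_z}=(d+n-1)A'+\big((d-n+1)\nu-r-3\big)H+\OO(n+1,2),$$
and $B_z=A'-\nu H+\OO(a+b,a)$. By Kodaira vanishing, neither $dA_z$ nor $B_z+dA_z$ has higher cohomology for $d\geq n+r+4$. Put $d_0=nm+n+r+4$ and $h=D^{(nm)^{\theta_3}}$, where the absolute integer constant $\theta_3$ is so large that $h\geq\mu(2d_0+1)^{n+1}$. Then $(d_0,h)$ is admissible on every fiber.

Finally, let $d_1=d_0+\lceil h^{2^{\epsilon nm}}\rceil$ with $\epsilon\leq1/(4\theta_2)$. Then
$$\log_D\big((\mu d_1)^{\theta_1nm}\big)\leq(nm)^{O(1)}2^{nm/(4\theta_2)}<2^\ell$$
once $nm$ exceeds an absolute constant. After decreasing $\epsilon$, this holds for $nm\geq1/\epsilon$, and Theorem \ref{jump} gives the required fiber. Letting $D$ grow makes $h$ arbitrarily large.
\end{proof}

\section{Betti Numbers of Curves of Large Degree}

It remains to prove the lower bound in Theorem \ref{curves}. Take the scheme $Z\subseteq\Aff^N$ of Lemma \ref{MM} with $D=2$. We must now keep the genus polynomial in $\ell$, and we must arrange that $B$ is the canonical bundle. The first aim is met by the next lemma, which lets us take $r=1$ in Section 6.

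\begin{lemma}\label{oneVariable}
Put $s=2N^2$. There is a space $W_0\subset\CC[v]$ of polynomials of degree at most $8N^2$ such that, for every $\zeta$, the germ of $Z\times\Gm$ at $(P_\zeta,1)$ is the germ of $\Rel_s(W_0)$ at a simple point. Under this identification, $t$ is a polynomial in one of the $s$ points. This polynomial is independent of $\zeta$ and has nonzero derivative at that point.
\end{lemma}

\begin{proof}
Let $W'$ be spanned by the tuples $(w_1,\ldots,w_N)$ defining $Z$ and the differences of the unit vectors. The equations $\sum_j\alpha_jw_j(x_j)=0$, for $w\in W'$, define $Z\times\Gm$ in $(\Aff^1\times\Gm)^N$. Put $\sigma=v^N$ and $\phi_j=(\sigma-\lambda_j)^2+\lambda_j'$, with general constants $\lambda_j,\lambda_j'$. Let $W_0$ consist of the polynomials
$$\sum_{j=1}^Nv^j\big(u_j(\phi_j)+(\sigma-\lambda_j)w_j(\phi_j)\big),\qquad\deg u_j<4N,\quad w\in W',$$
and let $U$ be the subspace on which $w=0$.

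Let $(x_j,\alpha_j)\in(\Aff^1\times\Gm)^N$ be near $(P_\zeta,1)$. For each $j$, take the $2N$ points $v$ with $\phi_j=x_j$, and give each the weight $\alpha_j/\big(2Nv^j(\sigma-\lambda_j)\big)$. Summing first over $N$th roots of unity and then over the two values of $\sigma$, we see that the weighted sum of the polynomial above is $\sum_j\alpha_jw_j(x_j)$. In particular, we obtain a smooth germ $M\subseteq\Rel_s(U)$ of dimension $2N$.

The $2N$ values of $\sigma$ that occur are general numbers. Let $R(\sigma)$ be the monic polynomial with these roots. The space of first-order jets at our $s$ points is $\bigoplus_jv^j\,\CC[\sigma]/(R^2)$. On the roots of $R$, the function $\phi_j$ takes $2N-1$ distinct values and has nonzero derivative. So $U$ has codimension $2$ in each summand. Lemma \ref{tangent} gives $\Rel_s(U)=M$, and the remaining equations cut out $Z\times\Gm$. The point is simple because the $\alpha_j$ must be equal, and $t=\phi_N$ at any of the last $2N$ points.
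\end{proof}

Apply Lemma \ref{realize} to $W_0$, with $n=r=1$ and $b=8N^2$, so that $a=20N^2+1$. We obtain a curve $C=X_1$ and a line bundle $B=\OO(a+b,a)-\Gamma'$ with $H^0(B)=W$. For each $\zeta$ we have a simple point of $\Rel_{2s}(W)$, whose configuration is a reduced divisor $\xi=\xi_\zeta$. One of its points, $z_\zeta$, has $t-\zeta$ as a local parameter, and this function is a zero divisor on $\Rel_{2s}(W)$. The $z_\zeta$ are distinct.

We record three facts about $C$.
\begin{itemize}
\item Since $K_C=\OO(4a-2,4a-2)$, we have $g(C)-1=24a^2-12a$. Also $h^0(B)\leq4a^2$.
\item We have $h^0(2\xi)=1$. Indeed, $\xi$ is the pullback of a divisor $\bar\xi$ of degree $s$ on $X_0$, so $h^0(2\xi)=h^0(2\bar\xi)+h^0(2\bar\xi-H)$. The second term vanishes for degree reasons. The first is $1$, because $2\bar\xi$ imposes independent conditions on $K_{X_0}=\OO(3a-2,3a-2)$.
\item The system $|K_C-B+\xi|=|\OO(3a-b-2,3a-2)+\Gamma'+\xi|$ has a reduced member.
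\end{itemize}

Let $\Theta$ be a general effective divisor of degree $h^0(K_C-B)$, and put $\eta=K_C-B-\Theta$. Then $h^0(\eta)=0$, and Riemann--Roch gives
$$H^0(K_C-\eta)=H^0(B),\qquad\deg\eta=g(C)-1-h^0(B)>2\deg\xi.$$
By simplicity, $|K_C-B+\xi|$ has dimension $\deg\Theta$, so its member through $\Theta$ is unique and general. Hence $|\eta+\xi|$ consists of a single reduced divisor $\xi'$. Let $\delta=\deg\xi'$.

We will use the following form of Serre duality. Simple principal parts along $\xi$ come from a rational section of a line bundle $M$, regular elsewhere, exactly when their residues form a relation for $H^0(K-M)$. This remains true over any base, provided that $H^1(M)$ forms a vector bundle compatible with base change. Taking $M=\eta$, we see that our germ of $\Rel_{2s}(W)$ parametrizes deformations of $\xi$ together with a nonzero section of $\eta+\xi$. As all the weights are nonzero, $\xi'$ is disjoint from $\xi$.

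We now pass to cyclic covers of degree $k=3\delta+2$. Let $T=C$, choose a line bundle $G$ of degree $4g(C)$ on $T$, and put
$$\boldsymbol\eta=\pr_1^*\eta+\Delta+\pr_2^*G$$
on $C\times T$. Its restriction over $z\in T$ is $\eta_z=\eta+z$. If $M$ is nonspecial and $i\geq0$, then $\pr_{2*}(\pr_1^*M+i\Delta)$ has a filtration with quotients
\begin{equation}\label{filtration}
H^0(M)\otimes\OO_T,\quad M-K_C,\quad\ldots,\quad M-iK_C.
\end{equation}
In particular, $\pr_{2*}(k\boldsymbol\eta)$ is an iterated extension of line bundles of degree at least $2g(C)$, so it is globally generated. Let $\beta$ be a general section of $k\boldsymbol\eta$. Over each $z_\zeta$, its divisor is reduced and avoids the corresponding $\xi+\xi'$.

Let $T^\circ$ be the open set over which $\beta$ has reduced divisor. The equation $y^k=\beta$ defines a family of smooth connected curves $C_z$ over $T^\circ$. Their genus $g$ satisfies
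$$2g-2=k\big(2g(C)-2+(k-1)\deg\eta_z\big)=O(\ell^{12}).$$
Let $\mathcal A=\mathcal B$ be the pullback of $\pr_1^*K_C+(k-1)\boldsymbol\eta$, which is the canonical bundle on each $C_z$. Then
$$\mathcal V_d=\mathcal U_{d-1}=\bigoplus_{j=0}^{k-1}\pr_{2*}\big(d\,\pr_1^*K_C+(d(k-1)-j)\boldsymbol\eta\big).$$
These bundles and their products are defined on all of $T$. By (\ref{filtration}), the family has size at most $\ell^{O(1)}$.

\begin{lemma}\label{canonical}
For $m=k\delta$, every $z_\zeta$ is a bad point of this family.
\end{lemma}

\begin{proof}
Write $z=z_\zeta$ and $\xi=z+\xi_0$, and let $\pi\colon C_z\to C$ be the cover. Let $\sigma$ be a rational section of $\eta_z$ with divisor $\xi'-\xi_0$. The function $F=y/\sigma$ has the reduced polar divisor $\pi^*\xi'$, of degree $m$. Its zeros are simple, and consist of $\pi^*\xi_0$ and the ramification points. We have
\begin{equation}\label{eigenspaces}
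H^0(C_z,i\pi^*\xi')=\bigoplus_{j=0}^{k-1}y^jH^0(C,i\xi'-j\eta_z).
\end{equation}
Recall that $\xi'-\eta_z\sim\xi_0$, that $h^0(\xi')=h^0(2\xi_0)=1$, and that $\deg\eta_z>2\deg\xi_0$. So for $i=1$ the space (\ref{eigenspaces}) is spanned by $1$ and $F$. For $i=2$, the summand $j=2$ is spanned by $F^2$, and those with $j>2$ vanish.

It follows that the principal parts of $F$ give a simple point of the relative scheme $\Rel_m$. Let $\mathcal M$ be the germ at $F$ of the relative scheme of maps from the fibers to $\PP^1$. By Serre duality with $M=\OO$, we have $\mathcal M\cong\Rel_m\times\Aff^1$ as germs over $T$.

Choose a ramification point $o$, moving locally with $z$, and use $y$ as a coordinate at $o$ after trivializing $\boldsymbol\eta$ locally. Let $\mathcal S\subseteq\mathcal M$ consist of the maps whose expansion at $o$ has no constant or quadratic term. The map $(F',\lambda,\lambda')\mapsto\lambda+F'/(1-\lambda'F')$ identifies the germs $\mathcal S\times\Aff^2$ and $\mathcal M$. So it suffices to show that $t-\zeta$ is a zero divisor on $\mathcal S$.

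The $k$th roots of unity act on $\mathcal S$ over $T$, with $\omega$ sending $F'(y)$ to $\omega^{-1}F'(\omega y)$. Consider a fixed deformation $F'$ of $F$ over an Artinian base. Its zero divisor is invariant and \'etale over the base, so it consists of the ramification points and the pullback of a deformation of $\xi_0$. Thus $F'=y/\sigma'$, where $\sigma'$ is a section of $\eta+z+\xi_0$ for the deformed $z$ and $\xi_0$. Conversely, any such data give a fixed deformation. The fixed scheme is therefore our germ of $\Rel_{2s}(W)$, on which $t-\zeta$ is a zero divisor. We will show that its complete local ring is a subring of that of $\mathcal S$.

By (\ref{eigenspaces}) with $i=2$, the non-invariant part of the tangent space of $\mathcal S$ is
$$\Phi=\{\phi\in H^0(C,2\xi'):\phi(\pi(o))=0\}.$$
It has dimension $\nu\leq2\delta$, and the group acts on it by the character $\omega^{-1}$.

We claim that no nonzero $\phi\in\Phi$ extends to a deformation $F+\tau\phi+\tau^2\psi$ of the map on $C_z$ over $\CC[\tau]/(\tau^3)$. Let $x$ be a coordinate on $C$ centered at a point of $\xi'$. At each pole over this point, the principal part of such a deformation has the form $u(\tau)/(x-v(\tau))$ with $v(0)=0$. So $\psi$ has at most triple poles, and the Laurent coefficients satisfy
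$$\psi_{-3}=\phi_{-2}^2/F_{-1}.$$
Along the fiber of $\pi$, the right side transforms like $y^{-1}$. It is therefore a Laurent coefficient of the component of $\psi$ in $y^{k-1}H^0(3\xi'-(k-1)\eta_z)$. This space is zero by our choice of $k$. Hence $\phi$ has no double poles, so $\phi\in H^0(\xi')=\CC$ and $\phi=0$, as claimed.

Write the complete local ring of $\mathcal S$ as $R=\CC[[\alpha,\gamma]]/I$. Here the variables $\alpha$ are invariant and include $t-\zeta$, while $\gamma_1,\ldots,\gamma_\nu$ are eigenfunctions giving coordinates on $\Phi$. Grade the variables by $\mathbb Z/k$, with the $\gamma_i$ in degree $1$. The ideal $I$ is homogeneous, and the fixed scheme is defined by $J=(\gamma)R$.

For $f\in I$, the series $f(0,\gamma)$ has no constant or linear term. Let $q_f$ be its quadratic term. A nontrivial common zero $v$ of the $q_f$ would give a point $(\alpha,\gamma)=(0,\tau v)$ over $\CC[\tau]/(\tau^3)$, which the claim rules out. So the $q_f$ generate all forms of degree $\nu+1$ in $\gamma$. On the other hand, every monomial of degree $2\in\mathbb Z/k$ lies in $(\gamma)^2$. Taking the component of $f$ in that degree, we see that $q_f\in\mm J^2$ in $R$. Thus $J^{\nu+1}\subseteq\mm J^{\nu+1}$, and $J^{\nu+1}=0$ by Nakayama's lemma.

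The invariant part of $J$ lies in $J^k$, which is zero because $k>\nu$. So the ring of invariants of $R$ maps isomorphically onto $R/J$. As $t-\zeta$ is a zero divisor in $R/J$, it is a zero divisor in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
The upper bound was proved in Section 4. By Lemma \ref{canonical}, our family has at least $2^{2^\ell}$ bad points, while its size and $m$ are at most $\ell^{O(1)}$. For large even $\ell$, Theorem \ref{jump} therefore applies with $d_1=2^{2^{\ell/2}}$. It gives a fiber $C_z$ on which
$$\kappa_{m,0}(K_{C_z},dK_{C_z})\neq Q_{m,0}(dK_{C_z})\qquad\text{for some }d\geq d_1.$$
We must have $m\leq g-1$, since otherwise both sides vanish. So $d(C_z)\geq2^{2^{\ell/2}}$. As $g$ tends to infinity with $\ell$ and $g=O(\ell^{12})$, the theorem follows.
\end{proof}

\end{document}
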